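\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact naturalness of the two-zero neutrino mass textures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blankenburg and Meloni found, by fits and random sampling, that $A_{1,2}$ are the most natural of the seven viable two-zero Majorana textures. We solve the problem analytically. For each texture and both hierarchies we obtain the exact joint probability density of the mixing angles and of the ratio of mass differences, for arbitrary distributions of the moduli of the entries. It is a prior-independent function $\rho$ times a bounded factor which contains all the dependence on powers of the Cabibbo angle. Throughout a region enclosing the $3\sigma$ ranges, $\rho$ is at least ten times larger for the $A$ solutions than for the $B$ solutions. In the inverted hierarchy it is at least three times larger for $B$ than for $C$. At a point close to the present data these ratios are about 60 and more than 100. We also prove a lower bound on the fine-tuning of any Majorana matrix with independent entries, with or without zeros.
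\end{abstract}

\maketitle

\section{Introduction}

The JUNO experiment now leads the measurement of the solar parameters. Its first result \cite{juno1},
\begin{equation}
\label{juno}
\sin^2\theta_{12}=0.3092\pm0.0087\,,\qquad \Delta m^2_{21}=(7.50\pm0.12)\times10^{-5}~{\rm eV}^2\,,
\end{equation}
since improved \cite{juno2}, has renewed the interest in predictive neutrino mass matrices. The simplest are the Majorana textures with two zeros \cite{FGM}, seven of which can describe the oscillation data. Their exact mass ratios are known \cite{Xing,FXZ}, and texture $C$ was solved in detail in \cite{GL}. Recent assessments are given in \cite{Kitagawa,Denton}. According to \cite{Kitagawa}, only $A_{1,2}$ survive if the combined CMB and BAO bound on the neutrino masses is imposed.

A texture can be viable and still be unlikely to produce the data. Blankenburg and Meloni \cite{BM} studied this question. They computed a fine-tuning parameter $d_{FT}$ at selected minima of a $\chi^2$, assigned powers of the Cabibbo angle $\lambda$ to the entries, and sampled the remaining ${\cal O}(1)$ coefficients. They concluded that $A_{1,2}$ are the most natural patterns and that, in the inverted hierarchy, $C$ is less tuned than the $B_i$. Later numerical studies gave distributions of the fitted observables \cite{Cebola} and found that $A_{1,2}$ have the largest allowed regions \cite{Alcaide}. Numerical Bayesian rankings also exist for $U(1)$ models \cite{BMM,vGM}.

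Each such comparison refers to one data set and to particular choices of powers and priors. It does not tell whether another choice could change the ranking, nor which small parameter is responsible for it. An exact distribution is known for a matrix without zeros (anarchy) \cite{HMW,HM}, but to our knowledge not for the two-zero textures. In this paper we derive it, with no expansion in $\theta_{13}$ or in the mass ratio, and use it to rank the textures for all assignments of powers at once. The starting point is the measure of Haba and Murayama \cite{HM}. The idea of reading a Jacobian as a measure of naturalness comes from Bayesian studies of supersymmetry \cite{CCR}.

In Section \ref{sol} we find all the matrices which reproduce given observables, and we bound $d_{FT}$. Section \ref{pred} contains the main result, eq.~(\ref{main}), and its consequences for the normal hierarchy (NH). The inverted hierarchy (IH) is treated in Section \ref{inv}, and we conclude in Section \ref{concl}. Our numbers are direct evaluations of the formulae; no fit or simulation is involved.

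\section{Observables and exact solutions}
\label{sol}

With the charged leptons diagonal, the textures to be studied are
\begin{equation}
A_1:\begin{pmatrix}0&0&a_1\\0&a_2&a_3\\a_1&a_3&a_4\end{pmatrix},\quad
B_1:\begin{pmatrix}a_1&a_2&0\\a_2&0&a_3\\0&a_3&a_4\end{pmatrix},\quad
B_3:\begin{pmatrix}a_1&0&a_2\\0&0&a_3\\a_2&a_3&a_4\end{pmatrix},\quad
C:\begin{pmatrix}a_1&a_2&a_3\\a_2&0&a_4\\a_3&a_4&0\end{pmatrix}.
\end{equation}
The exchange $\mu\leftrightarrow\tau$ turns $A_1,B_1,B_3$ into $A_2,B_2,B_4$. All results for the latter follow from $\theta_{23}\to\pi/2-\theta_{23}$ and $\delta\to\delta+\pi$.

We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, $\Delta_{ij}=m_i^2-m_j^2$ and
\begin{gather}
s=s_{13},\quad c=c_{13},\quad S=\sin2\theta_{12},\quad k=\cot2\theta_{12},\quad T=\tan\theta_{23},\quad \omega=e^{i\delta},\quad x=\cos\delta,\nonumber\\
\Delta=m_3^2-c_{12}^2m_1^2-s_{12}^2m_2^2,\qquad \epsilon=\Delta_{21}/\Delta .
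\end{gather}
The ratio $\epsilon$ is positive for NH and negative for IH. As in \cite{BM}, the observables are the three angles and the two mass differences. Our inequalities will hold in the whole region
\begin{equation}
{\cal R}:\qquad 0.27\le s_{12}^2\le0.35,\quad 0.020\le s^2\le0.025,\quad 0.4\le s_{23}^2\le0.6,\quad 0<|\epsilon|\le0.035 ,
\end{equation}
which contains the $3\sigma$ ranges of \cite{nufit} (including atmospheric data) for both hierarchies. In ${\cal R}$ we have $S<0.96$, $k<0.52$, $kS\le0.46$ and $2/3\le T^2\le3/2$. For illustration we use the two sets of Tab.~\ref{data}.

\begin{table}[h]
\begin{tabular}{cccccc}
\hline\hline
set & $s_{12}^2$ & $s_{13}^2$ & $s_{23}^2$ (NH, IH) & $\Delta_{21}~(10^{-5}\,{\rm eV}^2)$ & atmospheric splitting (NH, IH) $(10^{-3}\,{\rm eV}^2)$\\
\hline
I & 0.30 & 0.023 & 0.41, 0.59 & 7.5 & $\Delta_{31}=2.47,\ -2.43$\\
II & 0.309 & 0.0225 & 0.45, 0.55 & 7.5 & $\Delta=2.5,\ -2.5$\\
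\hline
\end{tabular}
\caption{\label{data}\it Set I is the input of \cite{BM}. Set II is a reference point close to the present data.}
\end{table}

In the standard parametrization a Majorana matrix reads
\begin{equation}
M=PV\,{\rm diag}(\tilde m_1,\tilde m_2,\tilde m_3)\,V^TP,\qquad V=R_{23}\,{\rm diag}(1,1,\omega)\,R_{13}R_{12}.
\end{equation}
The $\tilde m_i$ are complex, with $|\tilde m_i|=m_i$. The diagonal matrix $P$ contains two unphysical phases. It affects neither the zeros nor the moduli, and we omit it from the entries. In terms of
\begin{equation}
\label{pqv}
p=c_{12}^2\tilde m_1+s_{12}^2\tilde m_2,\qquad q=s_{12}c_{12}(\tilde m_2-\tilde m_1),\qquad v=\tilde m_3-p,
\end{equation}
and of the combinations $w=p+2kq$ and $n=p+c^2v$, the entries are
\begin{align}
M_{ee}&=p+s^2v, & M_{\mu\mu}&=c_{23}^2w-\sin2\theta_{23}\,s\omega q+s_{23}^2\omega^2n,\nonumber\\
M_{e\mu}&=c\,(c_{23}q+s_{23}s\omega v), & M_{\tau\tau}&=s_{23}^2w+\sin2\theta_{23}\,s\omega q+c_{23}^2\omega^2n,\label{entries}\\
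M_{e\tau}&=c\,(-s_{23}q+c_{23}s\omega v), & M_{\mu\tau}&=s_{23}c_{23}(\omega^2n-w)-\cos2\theta_{23}\,s\omega q.\nonumber
\end{align}
The mass differences become
\begin{equation}
\label{split}
\Delta_{21}=\frac4S\,{\rm Re}\,[(p+kq)q^*],\qquad \Delta=|v|^2+2\,{\rm Re}\,(pv^*)-|q|^2 .
\end{equation}

Two zeros are two linear conditions, so they fix $(p,q,v)$ up to a complex factor $z$:
\begin{align}
A_1:&\quad (p,q,v)=z\left(\frac{s}{T\omega},\ 1,\ -\frac1{sT\omega}\right),\nonumber\\
B_{1,3}:&\quad (p,q,v)=z\left(\beta\omega-2k,\ 1+T^2\omega^2,\ \frac h\omega(1+T^2\omega^2)\right),\label{kernel}\\
C:&\quad (p,q,v)=z\left(\omega-2k\xi,\ \xi,\ -\frac{2(x-k\xi)}{c^2}\right).\nonumber
\end{align}
Here $\xi=\cot2\theta_{23}/s$, $\beta=2sT-c^2T^2h$ and $h=\eta/(sT)$, with $\eta=T^2$ for $B_1$ and $\eta=-1$ for $B_3$. Inserting this in eq.~(\ref{split}) gives $\Delta_{21}=|z|^2{\cal N}(x)$ and $\Delta=|z|^2{\cal D}(x)$. With $y=1-T^2$,
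\begin{align}
{\cal N}_A&=\frac4S\Big(k+\frac sTx\Big), & {\cal D}_A&=\frac{\cos2\theta_{13}}{s^2T^2}-1,\nonumber\\
{\cal N}_B&=\frac{4(\beta x-ky)}{Sc_{23}^2}, & {\cal D}_B&=\frac{y(h^2-1-2\eta)-4hkx+4\eta x^2}{c_{23}^2},\label{ND}\\
{\cal N}_C&=\frac4S\,\xi(x-k\xi), & {\cal D}_C&=\frac{4s^2}{c^4}(x-k\xi)^2+\frac{4k\xi}{c^2}(x-k\xi)-\xi^2 .\nonumber
\end{align}
These relations are equivalent to the known mass ratios \cite{Xing,FXZ,GL}. In this form the fit reduces to the equation ${\cal N}=\epsilon{\cal D}$, at most quadratic in $x$, with the condition ${\cal N}>0$. We need the number of its solutions in ${\cal R}$.

For $A_1$ we have ${\cal D}_A>0$, so only NH is possible. The unique root is $x=(T/s)(\epsilon S{\cal D}_A/4-k)$, and it is acceptable when $|x|\le1$.

For $B_{1,3}$ we set $F=Sc_{23}^2({\cal N}-\epsilon{\cal D})/4$. In ${\cal R}$ we have $26<h^2\le75$, $|\beta|>3.09$ and $|y|\le1/2$. Hence $|F(0)|\le1.16|y|$, and $|F'|=|\beta+\epsilon S(hk-2\eta x)|>2.84$ on $[-1,1]$. There is therefore exactly one root in this interval, and it satisfies
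\begin{equation}
\label{xB}
|x|\le0.41\,|y|<0.21 .
\end{equation}
For $y=0$ the root gives ${\cal N}=0$. Otherwise $c_{23}^2{\cal D}_B/y>h^2-0.86|h|-4.6>0$, so the root is acceptable exactly when $\epsilon y>0$. This is the known correlation between hierarchy and octant.

For $C$ we put $x=(k+\gamma)\xi$, as was done in equivalent variables in \cite{GL}. The condition ${\cal N}>0$ requires $\xi\neq0$ and $\gamma>0$, and the equation becomes
\begin{equation}
\label{gamma}
\frac{s^2}{c^4}\gamma^2-b\gamma-\frac14=0,\qquad b=\frac1{\epsilon S}-\frac k{c^2}.
\end{equation}
It has exactly one positive root for each sign of $\epsilon$.

In all cases, then, the observables determine the matrix uniquely, up to rephasings and $\delta\to-\delta$. The NH solutions are listed in Tab.~\ref{NH}. For set I the moduli agree with the fit of \cite{BM} within one unit of the last digit printed there.

\begin{table}[h]
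\begin{tabular}{cc|c|cccc|c|cc}
\hline\hline
set & texture & $\cos\delta$ & $|a_1|$ & $|a_2|$ & $|a_3|$ & $|a_4|$ & $m_1$ & $\rho$ & ${\cal B}$\\
\hline
I & $A_1$ & $-0.134$ & 1.00 & 2.23 & 2.34 & 2.86 & 0.45 & 38 & 74\\
I & $B_1$ & $-0.057$ & 4.52 & 0.52 & 5.47 & 2.12 & 4.47 & 0.71 & 0.040\\
I & $B_3$ & $0.049$ & 4.84 & 0.41 & 5.75 & 2.02 & 4.78 & 0.87 & 0.024\\
\hline
II & $A_1$ & $-0.366$ & 1.03 & 2.50 & 2.33 & 2.75 & 0.52 & 35 & 78\\
II & $B_1$ & $-0.026$ & 6.79 & 0.37 & 7.53 & 1.60 & 6.74 & 0.55 & 0.0030\\
II & $B_3$ & $0.024$ & 7.18 & 0.32 & 7.89 & 1.52 & 7.14 & 0.59 & 0.0018\\
\hline
\end{tabular}
\caption{\label{NH}\it Exact NH solutions, with masses in units of $10^{-2}$ eV. The last two columns are defined in eqs.~(\ref{main}) and (\ref{bayes}).}
\end{table}

\vskip .3 cm
We turn to the estimator $d_{FT}=\sum_j|par_j/err_j|$ of \cite{BM}, where $err_j$ is the shift of a single parameter which raises the $\chi^2$ by one unit. We evaluate the shift to first order around an exact solution. Then $err_j^{-2}=\sum_O(\partial O/\partial\,par_j)^2/\sigma_O^2$, with the sum running over the observables.

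Let $M$ be any Majorana matrix, with the moduli and phases of its non-zero entries as independent parameters. Keeping only the moduli and the observable $\Delta_{21}$, whose error is $\sigma_{21}$, we get
\begin{equation}
\label{step}
d_{FT}\ge\frac1{\sigma_{21}}\sum_{\alpha\le\alpha'}\left|\frac{\partial\Delta_{21}}{\partial\ln|M_{\alpha\alpha'}|}\right| .
\end{equation}
Consider now $M(t)=e^{-t}e^{tE}Me^{tE}$, with $E={\rm diag}(1,0,0)$. This deformation preserves zeros and phases, and changes each $\ln|M_{\alpha\alpha'}|$ at the rate $1$, $0$ or $-1$. The sum in eq.~(\ref{step}) is thus at least $|d\Delta_{21}/dt|$. Writing $M=U{\rm diag}(m_i)U^T$, perturbation theory gives
\begin{equation}
\frac{dm_i}{dt}={\rm Re}\,\big[U^\dagger(EM+ME-M)U^*\big]_{ii}=(2|U_{ei}|^2-1)\,m_i ,
\end{equation}
as in the renormalization group running of the masses \cite{RG}. Therefore
\begin{equation}
\label{dft}
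d_{FT}\ \ge\ \frac{4c_{13}^2\cos2\theta_{12}\,m_1^2+2(1-2c_{13}^2s_{12}^2)\,\Delta_{21}}{\sigma_{21}} .
\end{equation}
Matrices whose small masses or splittings are stable under such variations of single entries were classified in \cite{MR,DR}. Eq.~(\ref{dft}) is a quantitative counterpart, valid for every spectrum and all values of the phases.

For set I, with $\sigma_{21}=1.85\times10^{-6}$ eV$^2$, the bound is $51$, $1.7\times10^3$ and $2.0\times10^3$ for $A_1$, $B_1$ and $B_3$. The values found in \cite{BM} are $220$, $5.3\times10^3$ and $6.1\times10^3$. With those errors, no matrix with $m_1>0.015$ eV can have a $d_{FT}$ as small as that of $A_{1,2}$.

\section{Texture predictivity in closed form}
\label{pred}

Let the four $a_j$ be independent random variables with flat phases, and let $\ln|a_j|$ have an arbitrary density $f_j$. Three phases can be removed by rephasing, so this includes the sampling of \cite{BM}. A factor $\lambda^{n_j}$ in front of $a_j$ merely translates $f_j$. We want the probability density ${\cal P}$ with respect to $d\ln|\epsilon|\,ds_{12}^2\,ds_{13}^2\,ds_{23}^2$.

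It was shown in \cite{HM} that the flat measure on complex symmetric $3\times3$ matrices is proportional to $|\Delta_{21}\Delta_{31}\Delta_{32}|\prod_idm_i^2$ times the Haar measure of $U(3)$. The latter is flat in $s_{12}^2$, $c_{13}^4$, $s_{23}^2$ and all the phases. For a fixed ordering of the masses this means
\begin{equation}
\label{haar}
\prod_{\alpha\le\alpha'}d^2M_{\alpha\alpha'}=\frac{\pi^3}2\,|\Delta_{21}\Delta_{31}\Delta_{32}|\prod_id^2\tilde m_i\;d\nu,\qquad d\nu=2c^2\,ds_{12}^2\,ds_{13}^2\,ds_{23}^2\,\frac{d\delta}{2\pi},
\end{equation}
where an average over $P$ is understood. The constant is fixed by integrating $\exp(-{\rm Tr}MM^\dagger)$. The left side gives $\pi^6/8$, and the integral over the ordered $\tilde m_i$ gives $\pi^3/4$.

To obtain $\prod_jd^2a_j$ we multiply eq.~(\ref{haar}) by the complex delta functions of the two vanishing entries. From eq.~(\ref{pqv}), $\prod_id^2\tilde m_i=(4/S^2)\,d^2p\,d^2q\,d^2v$. The constraints are linear, so they reduce this volume element to $(4/S^2)\,d^2z/Q$, with $Q$ read off from eq.~(\ref{entries}):
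\begin{itemize}
\item For $A_1$, integrating $\delta^2(M_{e\mu})$ over $v$ gives $(cs\,s_{23})^{-2}$. Then $\delta^2(M_{ee})$ integrates to one over $p$, and $q=z$. Thus $Q=c^2s^2s_{23}^2$.
\item For $B_3$ the first step is the same, while for $B_1$ it gives $(cs\,c_{23})^{-2}$. The remaining constraint is $M_{\mu\mu}=c_{23}^2[(1+T^2\omega^2)p-(\beta\omega-2k)q]$, which leaves $d^2z/c_{23}^4$. Thus $Q=c^2s^2s_{23}^2c_{23}^4$ for $B_3$ and $Q=c^2s^2c_{23}^6$ for $B_1$.
\item For $C$, the constraint on $M_{\mu\mu}+M_{\tau\tau}=w+\omega^2n$ gives $c^{-4}$ when integrated over $v$. There remains $M_{\mu\mu}=s\sin2\theta_{23}\,(\xi w-\omega q)$, which we integrate over $q$ at fixed $w=z\omega$. Thus $Q=c^4s^2\sin^22\theta_{23}$.
\end{itemize}

The probability measure of the entries is $\prod_jf_j\,d^2a_j/(2\pi|a_j|^2)$. We integrate over the phase of $z$, so that $d^2z\to2\pi|z|^2d\ln|z|$, and then over $\ln|z|$, which rescales all entries together. With $\Pi=|a_1a_2a_3a_4|^2$ the result is
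\begin{equation}
\label{angles}
W\,\frac{c^2|z|^2\,|\Delta_{21}\Delta_{31}\Delta_{32}|}{4\pi S^2Q\,\Pi}\;ds_{12}^2\,ds_{13}^2\,ds_{23}^2\,d\delta,\qquad W=\int d\ell\,\prod_{j=1}^4f_j(\ln|a_j|+\ell).
\end{equation}
Both $W$ and the fraction are independent of $z$.

It remains to trade $\delta$ for $\ln|\epsilon|$. At fixed angles,
\begin{equation}
\left|\frac{\partial\ln|\epsilon|}{\partial\delta}\right|=\frac{|z|^2\,|\sin\delta|\,|{\cal N}'-\epsilon{\cal D}'|}{\Delta_{21}},
\end{equation}
and by Section \ref{sol} only the two values $\pm\delta$ contribute. Defining $G=SQ\,|{\cal N}'-\epsilon{\cal D}'|/(4c^2s\,s_{23}c_{23})$, we arrive at
\begin{equation}
\label{main}
\boxed{\ {\cal P}=W\rho,\qquad \rho=\frac{\Delta_{21}^2\,|\Delta_{31}\Delta_{32}|}{8\pi\,\sin2\theta_{12}\,s_{13}\,s_{23}c_{23}\,|\sin\delta|\;G\;|a_1a_2a_3a_4|^2}\ }
\end{equation}
where eqs.~(\ref{ND}) and (\ref{gamma}) give
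\begin{align}
G_{A_1}&=s^2, & G_{B_1}&=s_{23}^2c^2-2s^2c_{23}^2-\epsilon X,\nonumber\\
G_C&=2|\cos2\theta_{23}|\sqrt{(c^2-\epsilon kS)^2+\epsilon^2S^2s^2}, & G_{B_3}&=s_{23}^2(1+s^2)-\epsilon X,\label{G}
\end{align}
with $X=S(kc_{23}^2-sx\sin2\theta_{23})$. The $a_j$ and $\delta$ are those of the unique solution, and $\rho=0$ where there is none. The singularity at $\sin\delta=0$ is integrable, as eq.~(\ref{angles}) shows.

\vskip .3 cm
All the dependence on the prior and on the powers of $\lambda$ is in $W$. Suppose that $f_j\le\kappa$. Bounding three factors by $\kappa$ and integrating the fourth, we find
\begin{equation}
\label{upper}
{\cal P}\le\kappa^3\rho\qquad\text{for every choice of the powers } n_j .
\end{equation}
This bound is nearly attained. Take coefficients with moduli log-flat in $[1/3,3]$, so that $\kappa=1/\ln9$. Then $W=\kappa^3\max(0,1-\kappa L)$, where $L$ is the difference between the largest and the smallest $\ln(|a_j|/\lambda^{n_j})$. Four points on a circle of length $|\ln\lambda|$ always leave a gap of at least a quarter of it, so the integers $n_j$ can be chosen with $L\le\frac34|\ln\lambda|$. For $\lambda=0.225$ this gives, at each point of ${\cal R}$,
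\begin{equation}
\label{best}
0.49\,\kappa^3\rho\ \le\ \max_{n_j}{\cal P}\ \le\ \kappa^3\rho .
\end{equation}
Thus $\rho$ measures, within a factor of about two, the best that any Cabibbo expansion of a texture can achieve.

The opposite case, with no suppression factors, is described by the Gaussian weight $\exp(-{\rm Tr}MM^\dagger)$. Then $W=48g\,\Pi/\Sigma^4$, where $\Sigma=\sum_im_i^2$, $g=4$ for $A$ and $B$, and $g=8$ for $C$. Without zeros, the same weight and eq.~(\ref{haar}) give ${\cal P}_{\rm an}=64c^2\Delta_{21}^2|\Delta_{31}\Delta_{32}\Delta|/\Sigma_0^5$, where $\Sigma_0=\Sigma-3m_{\rm lightest}^2$. For precisely known observables, the Bayes factor of a texture against anarchy is therefore
\begin{equation}
\label{bayes}
{\cal B}=\frac{\cal P}{{\cal P}_{\rm an}}=\frac{3g\,\Sigma_0^5}{32\pi\,Ssc^2s_{23}c_{23}\,|\sin\delta|\;G\,|\Delta|\,\Sigma^4}.
\end{equation}
At the points of Tab.~\ref{NH}, the zeros of $A_1$ make the observed values about 75 times more probable than anarchy does. The zeros of $B_{1,3}$ make them less probable.

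\vskip .3 cm
To see the origin of the ranking we extract a factor common to all textures:
\begin{equation}
\label{unit}
\rho=\rho_0\,\frac{s^2\Delta^4}{s_{23}c_{23}|\sin\delta|\,G\,\Pi},\qquad \rho_0=\frac{\epsilon^2}{8\pi Ss^3}\,\frac{\Delta_{31}\Delta_{32}}{\Delta^2}.
\end{equation}

We begin with $A_1$. Put $\zeta=s/(T\omega)$ and $\psi=\zeta(2k+\zeta)$. Eqs.~(\ref{entries}) and (\ref{kernel}) give $|a_1|=c|z|/s_{23}$ and
\begin{equation}
\label{Aent}
(a_2,a_3,a_4)=-\frac{z\omega c_{23}^2}{s}\left(T(1-\psi),\ \ c^2-s^2T^2+T^2\psi,\ \ \frac{1-2s^2/c_{23}^2-T^4\psi}{T}\right),
\end{equation}
with $|z|^2=\Delta\,s^2T^2/(\cos2\theta_{13}-s^2T^2)$. At leading order in $s$,
\begin{equation}
\label{LOA}
\rho_{A_1}\simeq\frac{\rho_0}{s_{13}^2\,s_{23}^7c_{23}^5\,|\sin\delta|}.
\end{equation}
This limit provides a check of the normalization that does not use eq.~(\ref{haar}). At the same order $|a_1/a_3|\propto s$, $|a_2/a_4|=T^2$ and $\ln(a_2a_4/a_3^2)=-Y/\omega$, with $Y=2ks/(s_{23}c_{23}^3)$. The flat measure in the three $\ln|a_j/a_3|$ and the normalized phase is then $d\ln s\;d\ln T^2\;Y dY d\delta/4\pi$. Converting $\delta$ to $\ln\epsilon$ with ${\cal N}_A$ reproduces eq.~(\ref{LOA}).

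For a strict bound we use $s^2T^2\le0.0375$, $0.95\le\cos2\theta_{13}\le0.96$ and $|\zeta|<0.194$. They imply $|a_1|^2<1.075\,s^2\Delta/c_{23}^2$ and
\begin{equation}
|a_2|^2+2|a_3|^2+|a_4|^2=|n|^2+2s^2|q|^2+|w|^2=\Delta\,\frac{\cos^22\theta_{13}+s^2T^2(2s^2+|2k+\zeta|^2)}{\cos2\theta_{13}-s^2T^2}<1.075\,\Delta .
\end{equation}
The inequality between arithmetic and geometric means then gives $|a_2a_3a_4|^2<(1.075\,\Delta)^3/54$. Wherever a solution exists in ${\cal R}$, eq.~(\ref{unit}) yields
\begin{equation}
\label{boundA}
\rho_{A_1}>\frac{40\,\rho_0}{s^2T}>1300\,\rho_0 .
\end{equation}

For the other textures it is convenient to use $H=MM^\dagger=V{\rm diag}(m_i^2)V^\dagger$, whose relevant entries are
\begin{equation}
H_{e\mu}=\Delta\,c\,s\,s_{23}\Big(\omega^*+\frac{\epsilon S}{2sT}\Big),\qquad
H_{\mu\tau}=\Delta\,s_{23}c_{23}\Big[c^2-\epsilon kS-\frac{\epsilon Ss}2\Big(\frac{\omega^*}T-T\omega\Big)\Big].
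\end{equation}
In ${\cal R}$ they satisfy
\begin{equation}
\label{Hb}
0.93<\frac{|H_{e\mu}|^2}{\Delta^2s^2s_{23}^2}<1.062,\qquad 0.908<\frac{|H_{\mu\tau}|^2}{\Delta^2s_{23}^2c_{23}^2}<1.004 ,
\end{equation}
the first for $|x|<0.21$ and the second for any $\delta$.

For $B_1$ we have $\Pi=|H_{e\mu}H_{\mu\tau}|^2$. For $B_3$ we have $\Pi=|H_{e\mu}H_{\mu\tau}|^2|a_1/a_3|^2$, where
\begin{equation}
\left|\frac{a_1}{a_3}\right|^2=T^2\,\frac{|1-2k\zeta-\zeta^2|^2}{|1+2k\zeta'-\zeta'^2|^2},\qquad \zeta'=sT\omega .
\end{equation}
Each squared modulus equals $(1+u^2)^2(1-x^2)+[(1-u^2)x\mp2ku]^2$, where $u=|\zeta|$ or $|\zeta'|$ lies in $[0.115,0.194]$. By eq.~(\ref{xB}), both lie between $0.98$ and $1.21$. Moreover $|\sin\delta|>0.977$, and $G/s_{23}^2$ lies in $(0.87,0.99)$ for $B_1$ and in $(0.99,1.06)$ for $B_3$. Collecting these factors in eq.~(\ref{unit}),
\begin{equation}
\label{LOB}
\rho_{B_1}=\frac{K_1\,\rho_0}{s_{23}^7c_{23}^3},\qquad \rho_{B_3}=\frac{K_3\,\rho_0}{s_{23}^9c_{23}},\qquad 0.71<K_{1,3}<1.52 .
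\end{equation}
The two functions of $\theta_{23}$ multiplying $K_{1,3}\,\rho_0$ range between $15.7$ and $80$. Every $B$ solution in ${\cal R}$, of either hierarchy, therefore obeys
\begin{equation}
\label{boundB}
11\,\rho_0<\rho_B<125\,\rho_0 .
\end{equation}

Eqs.~(\ref{boundA}) and (\ref{boundB}) separate the two classes by a factor of more than ten in all of ${\cal R}$. For set II the factor is about 60. With the prior of eq.~(\ref{best}), the best expansion of an $A$ solution is more than five times as probable as any expansion of a $B_i$.

Eqs.~(\ref{LOA}) and (\ref{LOB}) also identify the cause. Both classes pay the same factor $\epsilon^2$ for the small solar splitting. Their ratio, $\rho_{A_1}/\rho_{B_1}\sim1/(s_{13}^2c_{23}^2|\sin\delta_{A_1}|)$, is controlled by the reactor angle.

These ratios are of the same order as those between the NH success fractions of \cite{BM}. The absolute fractions agree less well. A crude estimate, $\kappa^3\rho$ at set I times the volume $\sim10^{-4}$ of the 2012 $3\sigma$ ranges, is three to ten times smaller than the values quoted there. The sampling density and the windows are not given in full in \cite{BM}, and we have not traced the difference.

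\vskip .3 cm
Finally, for texture $C$ and either hierarchy,
\begin{equation}
\label{Cent}
|a_1|^2=|z|^2\Big[1-4\xi^2\gamma\Big(1-\frac{s^2}{c^2}\Big)\Big(k+\frac{s^2}{c^2}\gamma\Big)\Big],\qquad |a_2a_3|=|H_{\mu\tau}|,\qquad |a_4|=\frac{|z|}{\sin2\theta_{23}} .
\end{equation}
In NH we have $b>29.2$ and $\gamma>c^4b/s^2>1100$. The condition $|x|\le1$ then forces $|s_{23}^2-1/2|<10^{-4}$, in agreement with \cite{GL}. Since maximal mixing lies inside ${\cal R}$, the relevant quantity is the integral of $\rho$ across this strip.

From $\gamma|\xi|\le|x|$ we get $|a_1|^2>0.89|z|^2$ and ${\cal D}_C<4.32\,s^2x^2$. Together with eq.~(\ref{Hb}) this gives $\Pi>0.0108\,\Delta^4/(sx)^4$. We also have $G_C>1.9|\cos2\theta_{23}|$, $|ds_{23}^2|=\frac12s\sin^32\theta_{23}|d\xi|$ and $d\xi/\xi=dx/x$. Hence
\begin{equation}
\label{CNH}
\int\rho_C\,ds_{23}^2<49\,s^6\rho_0\int_{-1}^1\frac{|x|^3dx}{\sqrt{1-x^2}}<66\,s^6\rho_0<1.1\times10^{-3}\rho_0 .
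\end{equation}
For any $B_i$ the same integral exceeds $1.1\,\rho_0$ by eq.~(\ref{boundB}). In NH, texture $C$ is thus suppressed by a further factor of at least a thousand.

\section{The inverted hierarchy}
\label{inv}

Eq.~(\ref{main}) holds unchanged for $\epsilon<0$. The three classes behave as follows:
\begin{itemize}
\item $A_{1,2}$ have no solution in ${\cal R}$.
\item $B_{1,3}$ have one for $\theta_{23}>\pi/4$ and $B_{2,4}$ for $\theta_{23}<\pi/4$, and eq.~(\ref{boundB}) applies.
\item For $C$, eq.~(\ref{gamma}) gives $\gamma<|\epsilon|S/4<0.0084$. Since $|\xi|<1.444$, we have $|x|<0.764$, and a solution exists for every $\theta_{23}\ne\pi/4$.
\end{itemize}
The solutions are listed in Tab.~\ref{IH}. For set I they again reproduce the fitted moduli of \cite{BM}.

\begin{table}[h]
\begin{tabular}{cc|c|cccc|c|cc}
\hline\hline
set & texture & $\cos\delta$ & $|a_1|$ & $|a_2|$ & $|a_3|$ & $|a_4|$ & $m_1$ & $\rho$ & ${\cal B}$\\
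\hline
I & $B_1$ & $0.001$ & 6.69 & 0.42 & 5.60 & 2.13 & 6.73 & 0.31 & 0.24\\
I & $B_3$ & $-0.012$ & 6.90 & 0.48 & 5.87 & 2.03 & 6.95 & 0.21 & 0.16\\
I & $C$ & $-0.535$ & 4.09 & 3.16 & 3.78 & 4.20 & 6.43 & 0.016 & 1.4\\
\hline
II & $B_1$ & $0.002$ & 8.45 & 0.33 & 7.66 & 1.61 & 8.48 & 0.34 & 0.032\\
II & $B_3$ & $-0.005$ & 8.77 & 0.34 & 8.02 & 1.53 & 8.80 & 0.26 & 0.021\\
II & $C$ & $-0.282$ & 7.49 & 3.34 & 3.69 & 7.54 & 9.01 & 0.0022 & 0.10\\
\hline
\end{tabular}
\caption{\label{IH}\it Exact IH solutions, in the notation of Tab.~\ref{NH}.}
\end{table}

For $C$, eq.~(\ref{ND}) now gives $|{\cal D}_C|<\xi^2$, and eq.~(\ref{Cent}) gives $|a_1|^2>0.96|z|^2$. Using eq.~(\ref{Hb}) we obtain $\Pi>0.87\,\Delta^4/(4\xi^4)$. Since $G_C>1.95|\cos2\theta_{23}|$ and $|\sin\delta|>0.64$,
\begin{equation}
\label{boundC}
\rho_C<1.18\times\frac{4\,|\cot2\theta_{23}|^3}{s_{13}^2\sin^22\theta_{23}\,|\sin\delta|}\,\rho_0<3.3\,\rho_0 .
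\end{equation}
Without the factor $1.18$, the middle expression is the leading-order value of $\rho_C$.

Comparison with eq.~(\ref{boundB}) shows that $\rho_B>3\rho_C$ for all solutions in ${\cal R}$. For set II the ratio exceeds 100, because $\rho_C$ vanishes as the cube of the deviation from maximal mixing. With the prior of eq.~(\ref{best}), a $B$ solution with suitable powers of $\lambda$ is therefore more probable than $C$ with any powers.

This changes the conclusion of \cite{BM}, where $C$ had the smaller $d_{FT}$ and a similar success fraction. The $3\sigma$ range of 2012 included large deviations from maximal mixing, where $\rho_C$ is largest and which now lie outside ${\cal R}$. If no suppression factors are allowed, $C$ remains ahead of the $B_i$ at both points of Tab.~\ref{IH}. For set II, however, it is ten times less probable than anarchy.

The bound (\ref{dft}) for set I is $3.9\times10^3$, $4.1\times10^3$ and $3.5\times10^3$ for $B_1$, $B_3$ and $C$. The values found in \cite{BM} are $9.3\times10^3$, $9.2\times10^3$ and $4.8\times10^3$. Much of this tuning is unrelated to the zeros. Any inverted spectrum has $m_1^2\ge|\Delta_{31}|$, so every IH matrix with independent entries has $d_{FT}>2\times10^3$ for set I. With eq.~(\ref{juno}) the minimum rises to about $3\times10^3$.

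\section{Conclusions}
\label{concl}

We have computed exactly the probability density with which a two-zero Majorana texture with random entries produces given oscillation parameters. The result, eq.~(\ref{main}), covers the seven textures, both hierarchies and any distribution of the moduli. Its prior-independent part $\rho$ bounds every Cabibbo expansion, and the best expansion comes within a factor of about two of the bound.

In the normal hierarchy the preference for $A_{1,2}$ found in \cite{BM} holds at every point of ${\cal R}$ where they have a solution, and it is due to a factor $1/\sin^2\theta_{13}$. Texture $C$ lies at least three orders of magnitude below the $B_i$. In the inverted hierarchy $\rho$ places the $B_i$ above $C$. None of these statements uses cosmological input. We have also shown that the fine-tuning of any Majorana matrix with independent entries grows at least as $m_1^2$.

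We have assumed exact zeros and independent entries. A symmetry relating different entries can evade both eq.~(\ref{dft}) and eq.~(\ref{upper}). Measurements of $\delta$ and of the mass scale have not been used. They can be included by weighting eq.~(\ref{main}) with their likelihoods, each sign of $\delta$ carrying half of the density.

\begin{thebibliography}{99}
\bibitem{juno1} JUNO Collaboration, arXiv:2511.14593.
\bibitem{juno2} JUNO Collaboration, arXiv:2609.37895.
\bibitem{FGM} P.~H.~Frampton, S.~L.~Glashow and D.~Marfatia, Phys.\ Lett.\ B {\bf 536} (2002) 79 [hep-ph/0201008].
\bibitem{Xing} Z.-z.~Xing, Phys.\ Lett.\ B {\bf 530} (2002) 159 [hep-ph/0201151]; Phys.\ Lett.\ B {\bf 539} (2002) 85 [hep-ph/0205032].
\bibitem{FXZ} H.~Fritzsch, Z.-z.~Xing and S.~Zhou, JHEP {\bf 09} (2011) 083 [arXiv:1108.4534].
\bibitem{GL} W.~Grimus and L.~Lavoura, J.\ Phys.\ G {\bf 31} (2005) 693 [hep-ph/0412283].
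\bibitem{Kitagawa} H.~Kitagawa, C.~Miyao, S.~Nishimura and H.~Otsuka, arXiv:2607.08384.
\bibitem{Denton} P.~B.~Denton, J.~Gehrlein and H.~Truelson, arXiv:2606.05291.
\bibitem{BM} G.~Blankenburg and D.~Meloni, Nucl.\ Phys.\ B {\bf 867} (2013) 749 [arXiv:1204.2706].
\bibitem{Cebola} L.~M.~Cebola, D.~Emmanuel-Costa and R.~Gonz\'alez Felipe, arXiv:1504.06594.
\bibitem{Alcaide} J.~Alcaide, J.~Salvado and A.~Santamaria, arXiv:1806.06785.
\bibitem{BMM} J.~Bergstr\"om, D.~Meloni and L.~Merlo, Phys.\ Rev.\ D {\bf 89} (2014) 093021 [arXiv:1403.4528].
\bibitem{vGM} G.~von Gersdorff and L.~Modesto, arXiv:2610.38705.
\bibitem{HMW} L.~J.~Hall, H.~Murayama and N.~Weiner, Phys.\ Rev.\ Lett.\ {\bf 84} (2000) 2572 [hep-ph/9911341].
\bibitem{HM} N.~Haba and H.~Murayama, Phys.\ Rev.\ D {\bf 63} (2001) 053010 [hep-ph/0009174].
\bibitem{CCR} M.~E.~Cabrera, J.~A.~Casas and R.~Ruiz de Austri, JHEP {\bf 03} (2009) 075 [arXiv:0812.0536].
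\bibitem{nufit} I.~Esteban {\it et al.}, JHEP {\bf 12} (2024) 216 [arXiv:2410.05380].
\bibitem{RG} S.~Antusch, J.~Kersten, M.~Lindner and M.~Ratz, Nucl.\ Phys.\ B {\bf 674} (2003) 401 [hep-ph/0305273].
\bibitem{MR} D.~Marzocca and A.~Romanino, arXiv:1409.3760.
\bibitem{DR} V.~Domcke and A.~Romanino, arXiv:1604.08879.
\end{thebibliography}

\end{document}
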